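# The syntomic cohomology of k[x]/xᵉ by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sulyma's formula for the syntomic cohomology of truncated polynomial algebras over a perfect $\mathbb F_p$-algebra, and hence of the Hesselholt–Madsen formula for their $K$-theory. The only input specific to these rings is that their derived differential forms have two generators in each positive weight. This forces the relevant groups to be cyclic and determines their orders.

## 1. Introduction

Let $p$ be any prime, $k$ any perfect $\mathbb F_p$-algebra, and $e\ge1$. Write $\widetilde{\mathbb Z}_p(i)(k[x]/x^e)$ for the fibre of $\mathbb Z_p(i)(k[x]/x^e)\to\mathbb Z_p(i)(k)$. Write $\mathbb W_m$ for the big Witt vectors on $\{1,\dots,m\}$, with $\mathbb W_0=0$.

**Theorem** (Sulyma [S1, Theorem 1.1]). *For all $i\ge0$,*
$$\widetilde{\mathbb Z}_p(i)(k[x]/x^e)\simeq\frac{\mathbb W_{ei}(k)}{V_e\mathbb W_i(k)}[-1].$$

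### Previous proofs

Hesselholt and Madsen [HM] computed the corresponding $K$-groups for perfect fields, using cyclic polytopes and equivariant homotopy theory. Speirs [Sp] replaced the polytopes by a calculation with Connes' operator and Tate spectral sequences.

Mathew [Ma, §10] computed the syntomic complexes algebraically for $e=2$ and $p$ odd, and Sulyma [S1] did so in general. This is the most elementary earlier proof I know.

The formula also holds over perfectoid rings [R], [S1], which I do not treat here. The recent paper [S2] recommends deriving it from representation-graded $\mathrm{TR}$, but notes that this relies on the difficult fibre sequence of [HM].

### What is new

Only the proof is new. It shows that the explicit calculation in [S1] is unnecessary, because the answer is forced by the ranks in Lemma 1 below. It removes the following steps of [S1]:

* the filtered comparison theorem between derived de Rham cohomology and the de Rham complex of a divided power envelope;
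* the calculation of the differential on that complex and on its Nygaard filtration;
* the calculation of the divided Frobenius, with Legendre's formula and the accompanying floor and ceiling identities;
* the tracking of $V_e$ through the $p$-typical decomposition of the Witt vectors.

We never use the value of the derivative of $x^e$, and we never ask whether $p$ divides $e$. Instead we show that the crystalline cohomology of $\mathbb F_p[x]/x^e$ in weight $n\ge1$ is a cyclic group. On passing from $n$ to $pn$, its order is multiplied by $p$ if $e\nmid n$ and is unchanged otherwise. The same rule builds the Witt vectors on the set $\{n\le ei: e\nmid n\}$.

Several ideas are borrowed. Induction along $n,pn,p^2n,\dots$ by Frobenius, and the use of cyclicity to settle extensions, appear in topological form in [Sp]. Cancelling Frobenius in low weights and the canonical map in high weights is common to [Sp], [Ma] and [S1]. Lemmas 1 and 2 are classical, being cases of Illusie's décalage and of the Cartier isomorphism. I include their proofs.

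## 2. The complex

For an $\mathbb F_p$-algebra $R$, the syntomic complex is
$$\mathbb Z_p(i)(R)=\operatorname{fib}\big(\mathrm{can}-\varphi_i:\mathcal N^{\ge i}LW\Omega_R\to LW\Omega_R\big).$$
Both terms are defined by applying the de Rham–Witt complex, with its Nygaard filtration, to a simplicial polynomial resolution of $R$ and then $p$-completing [BMS, §8]. We use two standard facts.

* Let $P$ be a finitely generated polynomial $\mathbb Z_p$-algebra with a Frobenius lift $\varphi$. Then $\mathcal N^{\ge i}W\Omega_{P/p}$ is quasi-isomorphic to the $p$-completion of $p^{\max(i-\bullet,0)}\Omega^\bullet_{P/\mathbb Z_p}$, naturally in $(P,\varphi)$. Here $\mathrm{can}$ is the inclusion and $\varphi_i=\varphi/p^i$ [BMS, Proposition 8.7].
* Replacing $R$ by $k\otimes_{\mathbb F_p} R$ tensors both terms, $p$-completely, with $W=W(k)$. It replaces $\varphi_i$ by $\sigma\otimes\varphi_i$, where $\sigma$ is the Frobenius automorphism of $W$. This is base change, using $L_{k/\mathbb F_p}=0$.

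In the combined form [Ma, Example 8.11], these facts are also the starting point of [S1, §2.1].

Resolve $A=\mathbb F_p[x]/x^e$ by $P_\bullet/p$, where
$$P_q=\mathbb Z_p[x,y_1,\dots,y_q]$$
is the two-sided bar construction of $\mathbb Z_p[x]\leftarrow\mathbb Z_p[y]\to\mathbb Z_p$, the maps being $y\mapsto x^e$ and $y\mapsto0$. Up to renumbering, the faces set $y_1=x^e$, or $y_a=y_{a+1}$, or $y_q=0$. Each degeneracy skips one $y_a$. These maps commute with the Frobenius lift $\varphi$ that raises every variable to the $p$-th power.

Place $\Omega^l_{P_q}=\Omega^l_{P_q/\mathbb Z_p}$ in cohomological degree $l-q$. For $j\ge0$, form the total complexes
$$C=\bigoplus_{l,q}\Omega^l_{P_q},\qquad M^j=\bigoplus_{l,q}p^{\,j-l}\,\Omega^l_{P_q}\subset C[1/p],\qquad N^j=C\cap M^j .$$
Thus $N^j$ is the Nygaard filtration, and $\varphi_j=\varphi/p^j$ maps $M^j$ to $C$.

Give $x,dx$ weight $1$ and $y_a,dy_a$ weight $e$. On complexes, a subscript will indicate the weights retained. Frobenius multiplies weights by $p$, and in weight $n$ only forms of degree $l\le n$ occur. Weight $0$ computes $\mathbb Z_p(i)(k)$, so
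$$\widetilde{\mathbb Z}_p(i)(k[x]/x^e)\simeq\operatorname{fib}\big(\mathrm{can}-\sigma\otimes\varphi_i:\ W\otimes N^i_{>0}\to W\otimes C_{>0}\big)^\wedge_p. \tag{1}$$

## 3. One weight at a time

Let $E^l=(\Omega^l_{P_\bullet}/p)[-l]$ be the complex of $l$-forms mod $p$, with its simplicial differential. Throughout this section $n\ge1$.

**Lemma 1.** *If $e\nmid n$, then $E^{\lfloor n/e\rfloor}_n\simeq\mathbb F_p$ and $E_n^{\lceil n/e\rceil}\simeq\mathbb F_p[-1]$. If $e\mid n$, then $E_n^{n/e}$ is an extension of $\mathbb F_p$ by $\mathbb F_p[-1]$. All other $E^l_n$ are acyclic.*

*Proof.* Let $Y_\bullet$ be the simplicial $\mathbb F_p$-vector space spanned by the $dy_a$, taken modulo $dx$. The multiples of $dx$ in $\Omega^l_{P_\bullet}/p$ form a copy of $P_\bullet/p\otimes\Lambda^{l-1}Y_\bullet$, and the quotient is $P_\bullet/p\otimes\Lambda^lY_\bullet$.

A basic wedge in $\Lambda^lY_q$ is degenerate exactly when it omits some $dy_a$. So the normalized complex of $\Lambda^lY_\bullet$ has the single generator $dy_1\cdots dy_l$, in simplicial degree $l$. By Eilenberg–Zilber we get an exact triangle
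$$(A\cdot dx\,dy_1\cdots dy_{l-1})[-1]\longrightarrow E^l\longrightarrow A\cdot dy_1\cdots dy_l ,$$
whose left term is absent for $l=0$. The left term has one basis element in each weight $e(l-1)<n\le el$. The right term has one in each weight $el\le n<e(l+1)$. ∎

**Lemma 2.** *The map $\varphi_j:M^j_n\to C_{pn}$ is a quasi-isomorphism, and $C_n$ is acyclic if $p\nmid n$.*

*Proof.* It suffices to prove this for the de Rham complex of each $P_q$. Call its variables $t_0,\dots,t_q$. The complex has basis $t^\alpha\operatorname{dlog}t_I$, with $I$ contained in the support of $\alpha$, and it splits according to the multidegree $\alpha$.

The map $\varphi_j$ sends $p^{j-|I|}t^\alpha\operatorname{dlog}t_I$ to $t^{p\alpha}\operatorname{dlog}t_I$. So it identifies $M^j$ with the sum of the summands whose multidegree is divisible by $p$.

In every other summand, some $\alpha_a$ is a unit of $\mathbb Z_p$. Contraction with $t_a\,\partial/\partial t_a$ is a null-homotopy of multiplication by $\alpha_a$, so that summand is acyclic. This applies in particular to all summands of weight prime to $p$. ∎

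Let $h(n)$ be the number of integers among $n/p,\ n/p^2,\dots$ that are not divisible by $e$.

**Proposition 3.**

(a) *If $n\ge ej$, then $\mathrm{can}:N^j_n\to C_n$ is a quasi-isomorphism.*

(b) *If $n\le ej$, then $\varphi_j:N^j_n\to C_{pn}$ is a quasi-isomorphism.*

(c) $C_n\simeq(\mathbb Z/p^{h(n)})[-1]$.

*Proof.* Filter first by form degree and then by powers of $p$. This gives finite filtrations in which

* the graded pieces of $C_n/N^j_n$ are $j-l$ copies of $E^l_n$ for each $l<j$;
* the graded pieces of $M^j_n/N^j_n$ are $l-j$ copies of $E^l_n$ for each $l>j$.

By Lemma 1, the first quotient is acyclic if $n\ge ej$, and the second is acyclic if $n\le ej$. This proves (a) and, with Lemma 2, (b).

For (c), take $j=\lceil n/e\rceil$. Then $N^j_n\simeq C_{pn}$ by (b). The quotient $C_n/N^j_n$ is acyclic if $e\mid n$. Otherwise its only non-acyclic graded piece is a single copy of $E^{j-1}_n\simeq\mathbb F_p$. So there is an exact triangle
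$$C_{pn}\longrightarrow C_n\longrightarrow\begin{cases}\mathbb F_p& \text{if } e\nmid n,\\ 0& \text{if } e\mid n.\end{cases}$$
Start from the weights prime to $p$, where $C_n$ is acyclic, and induct on $v_p(n)$. The long exact sequence shows that $C_n$ has cohomology only in degree $1$, of order $p^{h(n)}$.

Finally, $H^1(C_n)/p$ injects into $H^1(C_n/p)$. The complex $C_n/p$ has a finite filtration with graded pieces $E^l_n$, one for each $l$. So $H^1(C_n/p)$ has dimension at most $1$ by Lemma 1, and $H^1(C_n)$ is cyclic. ∎

## 4. Proof of the theorem

Put $m=ei$. From now on, write $N$ and $C$ for $W\otimes N^i_{>0}$ and $W\otimes C_{>0}$, and put
$$\phi=\sigma\otimes\varphi_i,\qquad\delta=\mathrm{can}-\phi:N\to C.$$
The quasi-isomorphisms of §3 persist, because $W$ is flat over $\mathbb Z_p$ and $\sigma$ is bijective.

**Low weights.** The map $\delta:N_{\le m}\to C_{\le pm}$ is a quasi-isomorphism. To see this, filter it by the maps $N_{\le t}\to C_{\le pt}$ for $0\le t\le m$. After discarding the acyclic summands $C_n$ with $p\nmid n$, the $t$-th graded piece is $-\phi:N_t\to C_{pt}$. This is a quasi-isomorphism by (b).

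Passing to quotients, the fibre of $\delta$ is therefore the fibre of the composite
$$N_{>m}\xrightarrow{\ \delta\ }C_{>m}\xrightarrow{\ \text{projection}\ }C_{>pm}. \tag{2}$$

**High weights.** The first map in (2) is a quasi-isomorphism mod $p$. Indeed, on mod $p$ cohomology $\mathrm{can}$ is bijective by (a), so it suffices to show that $\mathrm{can}^{-1}\phi$ is nilpotent.

This operator kills all weights $n\ge e(i+1)$, since there $N^{i+1}_n\to N^i_n$ is a quasi-isomorphism by (a), and $\varphi_i=p\,\varphi_{i+1}$ on $N^{i+1}$. It also multiplies weights by $p$, so it is nilpotent.

After $p$-completion, the fibre of (2) is thus the kernel of the projection. By (1) and (c),
$$\widetilde{\mathbb Z}_p(i)(k[x]/x^e)\ \simeq\bigoplus_{m<n\le pm}C_n\ \simeq\bigoplus_{m<n\le pm}(W/p^{h(n)})[-1]. \tag{3}$$

**Witt vectors.** The set $S=\{1\le n\le m: e\nmid n\}$ is closed under taking divisors. The restriction $\mathbb W_{m}(k)\to\mathbb W_S(k)$ is surjective. Its kernel consists of the vectors supported on multiples of $e$, which is $V_e\mathbb W_i(k)$ by the definition of $V_e$.

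The $p$-typical decomposition, valid for any truncation set and any $\mathbb Z_{(p)}$-algebra [H, Proposition 1.10], now gives
$$\frac{\mathbb W_{ei}(k)}{V_e\mathbb W_i(k)}=\mathbb W_S(k)\cong\prod_{u\le m,\ p\nmid u}W_{s(u)}(k),\qquad s(u)=\#\big(S\cap\{u,pu,p^2u,\dots\}\big). \tag{4}$$
Here $W_s(k)=W/p^s$, since $k$ is perfect.

Each sequence $u,pu,p^2u,\dots$ in (4) has exactly one term $n$ in the interval $(m,pm]$. The terms before $n$ are exactly those that are at most $m$, so $h(n)=s(u)$. Every other $n$ in the interval is prime to $p$ and has $h(n)=0$. Hence the groups in (3) and (4) agree. ∎

## 5. The K-groups

**Corollary.** *The relative groups $K_*(k[x]/x^e,(x);\mathbb Z_p)$ vanish in even degrees, and for $i\ge1$,*
$$K_{2i-1}(k[x]/x^e,(x);\mathbb Z_p)\cong\mathbb W_{ei}(k)/V_e\mathbb W_i(k).$$

*Proof.* We argue as in [Ma] and [S1]. For a nilpotent ideal, $p$-adic relative $K$-theory agrees with $p$-adic relative $\mathrm{TC}$ [Mc]. The rings $k$ and $k[x]/x^e$ are quasisyntomic. So relative $\mathrm{TC}$ has a complete descending filtration with graded pieces $\widetilde{\mathbb Z}_p(i)(k[x]/x^e)[2i]$, $i\ge0$ [BMS, Theorem 1.12]. By the theorem, the $i$-th piece is concentrated in homotopy degree $2i-1$, where it is the stated group. ∎
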